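\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}

\title{Irreducible constituents in the coarse Thrall problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grouping the higher Lie characters by their number of parts gives the Eulerian representations of the symmetric group. These are the cohomology groups of the configuration space of $n$ points in $\R^d$ for odd $d$. The coarse Thrall problem asks for the decomposition of these representations and of their analogues for even $d$. We treat the vanishing part of this problem in all degrees and for all irreducibles.

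For every $d$, the degrees in which an irreducible occurs form an interval. For odd $d$ we give formulas for both endpoints, which also determine the eigenvalues of the riffle shuffle on every irreducible. For even $d$ we find the upper endpoint and prove that computing the lower one is NP-hard, even for the stable cohomology of the pure braid groups.
\end{abstract}

\section{Introduction}

This paper studies two families of representations of the symmetric group $S_n$, both built from the free Lie algebra, and asks which irreducibles they contain.

Thrall \cite{Th} split the regular representation of $S_n$ into pieces indexed by partitions $\lambda\vdash n$. Their Frobenius characteristics $L_\lambda$ are the higher Lie characters, and expanding them positively in Schur functions is known as Thrall's problem. For $\lambda=(n)$, Klyachko \cite{Kl} listed the constituents and Kra\'skiewicz--Weyman \cite{KW} found the multiplicities. Huh--Jung--Kim--Yoo \cite{HJKY} recently solved the case of two parts, and Schocker \cite{Sch} gave a signed formula in general. See \cite{Hou,Oh} for recent positivity results on related sums.

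The same characters govern the face algebra $\C\F_n$ of the braid arrangement. Commins \cite{Co} expressed the composition multiplicities of its isotypic subspaces, as modules over Solomon's descent algebra, in terms of higher Lie characters and plethysm. Her formula does not show which multiplicities are nonzero, even for the span of the chambers.

In many applications only the number of parts of $\lambda$ matters. The sum of the $L_\lambda$ with $n-i$ parts is the character of an Eulerian representation. It describes an eigenspace of the riffle shuffle \cite{BD,Ha}, and the cohomology in degree $i(d-1)$ of the space $\Conf_n(\R^d)$ of $n$ distinct labelled points in $\R^d$, for odd $d$ \cite{SW}. For even $d$ one obtains instead the cohomology of the pure braid group, or equivalently the Whitney homology of the set partition lattice \cite{LS,Su}.

Reiner \cite{Rei} proposed the decomposition of these two families as a coarse version of Thrall's problem. Church--Farb \cite{CF} proved that for $d=2$ and fixed $i$ the decomposition stabilizes as $n$ grows, and Farb \cite{Fa} asked for the stable multiplicities. Hersh--Reiner \cite{HR} found the sharp stable range for all $d$, and gave tableau rules after summing over $i$. As far as we know, the following more basic question had been answered only for special shapes and extreme degrees.

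\begin{question}\label{q:main}
Given $d\ge2$ and $\nu\vdash n$, for which $i$ does the irreducible character $\chi^\nu$ occur in $H^{i(d-1)}(\Conf_n(\R^d);\C)$?
\end{question}

The answer depends sharply on the parity of $d$. The next statement summarizes Theorems \ref{thm:odd} and \ref{thm:even}, which also cover the excluded shapes. The integer $G(\nu)\ge0$ is read off from the column lengths of $\nu$ in Definition \ref{def:G}.

\begin{thm}\label{thm:intro}
Let $\nu\vdash n$ be different from $(n)$, $(1^n)$, $(2,2)$, $(2,2,2)$ and $(3,3)$.
\begin{enumerate}
\item If $d$ is odd, then $\chi^\nu$ occurs in $H^{i(d-1)}(\Conf_n(\R^d);\C)$ if and only if
\[\nu_2+\nu_4+\nu_6+\cdots-G(\nu)\ \le\ i\ \le\ n-1.\]
\item If $d$ is even, then the values of $i$ for which $\chi^\nu$ occurs again form an interval ending at $n-1$. Deciding whether a given $i$ lies in this interval is NP-hard, and computing the multiplicity is \#P-hard. Both hardness statements also hold for the stable multiplicities.
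\end{enumerate}
\end{thm}

Part (1) extends Klyachko's theorem from $i=n-1$ to every degree. Part (2) shows that the pure braid groups admit no polynomial-time criterion of this kind unless $\mathrm P=\mathrm{NP}$. We also show that the coarse problem for even $d$ contains Thrall's original problem for $\lambda=(a^m)$ with $a$ odd (Proposition \ref{prop:embed}). We do not obtain a positive rule for all the multiplicities, so both of these problems remain open as counting problems.

\medskip
\noindent\textbf{Outline of paper.} Section \ref{sec:back} collects the published results that we use, and Section \ref{sec:ref} restates Question \ref{q:main} in terms of symmetric functions. Section \ref{sec:ans} contains the two main theorems, with examples and consequences. They are proved in Section \ref{sec:proof}, which begins with an outline. Section \ref{sec:gen} treats the whole face algebra and rank-selected homology, and ends with two questions.

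\section{Background}\label{sec:back}

\subsection{Partitions and Schur functions}
We follow the notation of \cite{Mac}. Write $\nu'$ for the conjugate of $\nu$, and put $\bar\nu=(\nu_2,\nu_3,\ldots)$. A nonempty column is \textbf{even} or \textbf{odd} according to its length. A \textbf{corner} is a box whose removal leaves a partition. The columns of $\nu+\rho$ are those of $\nu$ together with those of $\rho$. We say that $s_\nu$ \textbf{occurs} in a Schur-positive function $F$ if $\langle s_\nu,F\rangle>0$.

Let
\[K(\nu)=\nu_1+\nu_3+\nu_5+\cdots\]
be the number of boxes in odd-numbered rows. A column of length $\ell$ contributes $\lceil \ell/2\rceil$ to it, so $K(\nu+\rho)=K(\nu)+K(\rho)$.

By Littlewood's identity, $h_m[e_2]$ is the sum of the $s_\beta$ with $\beta\vdash2m$ having only even columns \cite[I.5, Ex.~5]{Mac}. Pieri's rule then gives
\begin{equation}\label{eq:model}
\sum_{m_1+m_2=k}h_{m_1}\,h_{m_2}[e_2]=\sum_{K(\beta)=k}s_\beta .
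\end{equation}

A skew Schur function $s_\delta$ is unchanged when $\delta$ is rotated by $180^\circ$. Its constituents include the partition formed by the row lengths of $\delta$, and the conjugate of the partition formed by the column lengths of $\delta$ (see \cite{McN}).

\subsection{Higher Lie characters}
Let $\Lie(V)=\bigoplus_{a\ge1}\Lie_a(V)$ be the free Lie algebra on a vector space $V$, and let $L_a$ be the $GL(V)$-character of $\Lie_a(V)$. The space $\Lie(V)$ has a weight basis indexed by Lyndon words \cite{Reu}. We have $L_1=h_1$, $L_2=e_2$ and $L_3=s_{21}$. For $\lambda=1^{m_1}2^{m_2}\cdots$ put
\[L_\lambda=\prod_a h_{m_a}[L_a],\qquad J_\lambda=\prod_a e_{m_a}[L_a].\]
The Poincar\'e--Birkhoff--Witt theorem gives $\sum_{\lambda\vdash n}L_\lambda=h_1^n$.

\begin{thm}[Klyachko \cite{Kl}; see also \cite{Sw}]\label{thm:kl}
For $\tau\vdash a$, the function $s_\tau$ occurs in $L_a$ except when $\tau=(a)$ with $a\ge2$, $\tau=(1^a)$ with $a\ge3$, $\tau=(2,2)$, or $\tau=(2,2,2)$.
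\end{thm}

\subsection{Configuration spaces}
The cohomology of $\Conf_n(\R^d)$ is concentrated in the degrees $i(d-1)$ with $0\le i\le n-1$.

\begin{thm}[\cite{LS,SW}; see also \cite{HR}]\label{thm:conf}
Let $d\ge2$. The Frobenius characteristic of $H^{i(d-1)}(\Conf_n(\R^d);\C)$ is $\sum_\lambda L_\lambda$ if $d$ is odd, and $\omega\sum_\lambda J_\lambda$ if $d$ is even. Both sums run over the $\lambda\vdash n$ with $n-i$ parts.
\end{thm}

\subsection{The face algebra}
The descent algebra has simple modules $M_\lambda$ indexed by $\lambda\vdash n$, and it acts on each $\chi^\nu$-isotypic subspace $(\C\F_n)^\nu$. Let $f^\nu=\chi^\nu(1)$. We use two specializations of \cite[Theorem 1.2]{Co}.

First, $M_\lambda$ has multiplicity $f^\nu\langle s_\nu,L_\lambda\rangle$ in the $\chi^\nu$-isotypic part of the span of the chambers. This case goes back to Uyemura-Reyes \cite{UR}. Second,
\begin{equation}\label{eq:face}
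[(\C\F_n)^\nu:M_\lambda]=f^\nu\Big\langle s_\nu,\prod_a h_{m_a}[A_a]\Big\rangle,\qquad A_a=\sum_{m|w|=a}L_m[h_w].
\end{equation}
The last sum is over integers $m\ge1$ and Lyndon words $w$ on the positive integers, and $|w|$ is the sum of the letters of $w$.

\section{Refining the question}\label{sec:ref}

For $\nu,\kappa\vdash n$, define
\[m(\nu,k)=\sum_{\ell(\lambda)=k}\langle s_\nu,L_\lambda\rangle,\qquad m^\wedge(\kappa,k)=\sum_{\ell(\lambda)=k}\langle s_\kappa,J_\lambda\rangle .\]
When $\dim V$ is at least the number of rows, these are the multiplicities of the Schur module $S_\nu V$ in $\Sym^k\Lie(V)$ and of $S_\kappa V$ in $\bigwedge^k\Lie(V)$. By Theorem \ref{thm:conf}, the multiplicity in Question \ref{q:main} equals $m(\nu,n-i)$ for odd $d$ and $m^\wedge(\nu',n-i)$ for even $d$. So we must find the values of $k$ for which these numbers are positive.

Two standard tools will produce constituents.

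\begin{lemma}\label{lem:add}
Let $A$ be a polynomial $GL(V)$-module. If $S_\nu V$ occurs in $\Sym^kA$ and $S_\rho V$ occurs in $\Sym^jA$, then $S_{\nu+\rho}V$ occurs in $\Sym^{k+j}A$.
\end{lemma}

\begin{proof}
The symmetric algebra is a domain, so a product of two highest weight vectors is a nonzero highest weight vector.
\end{proof}

Call a skew diagram with at least three boxes \textbf{bad} if it is a single row, a single column, or a rectangle with two columns and two or three rows. Otherwise call it \textbf{good}. In particular, a diagram with at least three boxes that is not a rectangle is good.

\begin{lemma}\label{lem:good}
If $\delta$ is a good skew diagram with $a$ boxes, then $\langle s_\delta,L_a\rangle>0$.
\end{lemma}

\begin{proof}
If $\delta$ is a horizontal strip, it meets at least two rows, so $s_{(a-1,1)}$ occurs in $s_\delta$. Likewise $s_{(2,1^{a-2})}$ occurs if $\delta$ is a vertical strip. Both of these occur in $L_a$.

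In all other cases neither $s_{(a)}$ nor $s_{(1^a)}$ occurs in $s_\delta$. If $\langle s_\delta,L_a\rangle=0$, then by Theorem \ref{thm:kl} the only constituent of $s_\delta$ is $s_{22}$ or $s_{222}$. So $\delta$ meets exactly two columns, and it meets two or three rows in two boxes each. Thus $\delta$ is bad.
\end{proof}

\section{The answer}\label{sec:ans}

\subsection{The gain of a partition}
By \eqref{eq:model}, we always have $m(\nu,K(\nu))>0$. The next definition measures how far beyond $K(\nu)$ one can go.

Let $c_\ell$ be the number of columns of $\nu$ of length $\ell$, and let $c=c_2+c_4+\cdots$. Form a multiset $C(\nu)$ as follows. Each column of $\nu$, of length $\ell$ say, contributes those of the numbers
\[2\ell-5,\quad 2\ell-9,\quad 2\ell-13,\quad\ldots\]
that are at least $5$. Columns of length at most $4$ contribute nothing.

\begin{definition}\label{def:G}
Choose an even $\ell\ge2$ for which $c_\ell$ is largest, and put $c'=c-c_\ell$. The \textbf{gain} $G(\nu)$ is defined as follows.
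\begin{enumerate}
\item[(a)] If $c_\ell\le2c'$, then $G(\nu)=\lfloor c/3\rfloor$.
\item[(b)] If $c_\ell>2c'$ and $\ell\ge4$, then $G(\nu)=c'+\lfloor(c_\ell-2c')/5\rfloor$.
\item[(c)] If $c_\ell>2c'$ and $\ell=2$, then $G(\nu)=c'+j$. Here $j\ge0$ is the largest number of entries of $C(\nu)$ whose sum is at most $c_2-2c'$.
\end{enumerate}
If there is more than one choice of $\ell$, then case (a) applies for each of them. Finally, put
\[b(\nu)=n-K(\nu)-G(\nu)=\nu_2+\nu_4+\cdots-G(\nu).\]
\end{definition}

\subsection{The main theorems}
The first theorem answers Question \ref{q:main} for odd $d$.

\begin{thm}\label{thm:odd}
Let $\nu$ be a nonempty partition. Then $m(\nu,k)>0$ if and only if
\[1\le k\le K(\nu)+G(\nu),\]
with the following exceptions. If $\nu$ is a single row or a single column, then only $k=K(\nu)$ occurs. If $\nu=(2,2)$ or $\nu=(2,2,2)$, then $k=1$ does not occur.
\end{thm}

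The second theorem concerns even $d$. Partitions are input as Young diagrams, that is, in unary.

\begin{thm}\label{thm:even}
Let $\kappa\vdash n$ with $n\ge2$.
\begin{enumerate}
\item The set of $k$ with $m^\wedge(\kappa,k)>0$ is empty for $\kappa=(n)$, and is $\{n-1,n\}$ for $\kappa=(1^n)$. It is an interval starting at $2$ for $\kappa=(2,2)$ and $\kappa=(2,2,2)$. For every other $\kappa$ it is an interval starting at $1$.
\item Deciding whether $m^\wedge(\kappa,k)>0$ is NP-hard, and computing $m^\wedge(\kappa,k)$ is \#P-hard. This remains true for the inputs at which $m^\wedge((\kappa,1^p),k+p)$ is independent of $p\ge0$.
\end{enumerate}
\end{thm}

Replacing $(\kappa,k)$ by $((\kappa,1^p),k+p)$ lengthens the first row of $\nu=\kappa'$ and fixes $i=n-k$. The last sentence of the theorem is therefore a statement about stable multiplicities. Theorem \ref{thm:intro} follows from these two theorems and Theorem \ref{thm:conf}.

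\subsection{Examples}

\begin{example}
Every $\nu\vdash4$ has $G(\nu)=0$. For the shapes $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and $(1^4)$, Theorem \ref{thm:odd} gives the sets $\{4\}$, $\{1,2,3\}$, $\{2\}$, $\{1,2,3\}$ and $\{2\}$. This agrees with the column $\mu=1^4$ of the table in \cite[\S4.3]{Co}.
\end{example}

\begin{example}
The smallest shape with positive gain is $\nu=(3,3,1,1)$, whose columns have lengths $4,2,2$. Here $K(\nu)=4$ and $G(\nu)=1$, and $s_\nu$ occurs in $L_{(3,2,1,1,1)}$. The staircase $(m,m-1,\ldots,1)$ has gain $\lfloor m/6\rfloor$. A rectangle with $q$ columns of even length at least $4$ has gain $\lfloor q/5\rfloor$.
\end{example}

\begin{example}
Let $\nu$ have one column of length $9$, one of length $6$, and $q\ge3$ of length $2$. Then $c'=1$ and $C(\nu)=\{5,7,9,13\}$. The gain is $1$ for $q<7$. It increases by one at each of $q=7,14,23,36$, and is $5$ from then on.
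\end{example}

\subsection{Consequences for shuffling and for the face algebra}

\begin{cor}
Let $\nu\vdash n$ be none of the exceptions in Theorem \ref{thm:odd}.
\begin{enumerate}
\item The $\chi^\nu$-isotypic part of the span of the chambers has a composition factor $M_\lambda$ with $\ell(\lambda)=k$ if and only if $1\le k\le K(\nu)+G(\nu)$.
\item For $q\ge2$, the eigenvalues of the Gilbert--Shannon--Reeds $q$-shuffle in the representation $\chi^\nu$ are exactly the numbers $q^{-i}$ with $b(\nu)\le i\le n-1$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Section \ref{sec:back}. For part (2), the $q$-shuffle is the linear combination of the Eulerian idempotents with coefficients $q^{k-n}$, and the $k$-th idempotent has rank $m(\nu,k)$ in $\chi^\nu$ \cite{BD,Ha,Reu}.
\end{proof}

Thus $q^{-b(\nu)}$ is the exact exponential rate at which the Fourier coefficient at $\nu$ decays under repeated shuffling. Note also that $b(\nu)$ does not depend on $\nu_1$. It is therefore the first $i$ for which the family $(n-|\bar\nu|,\bar\nu)$ occurs stably when $d$ is odd.

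\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Outline of proof}
The first three steps prove Theorem \ref{thm:odd}, and the last two prove Theorem \ref{thm:even}.

\smallskip\noindent\textbf{Step 1. Values above $K(\nu)$.} We exhibit three families of shapes with positive gain and combine them by Lemma \ref{lem:add}.

\smallskip\noindent\textbf{Step 2. Values below $K(\nu)$.} We combine \eqref{eq:model} with one long part of $\lambda$.

\smallskip\noindent\textbf{Step 3. The upper bound.} We prove two families of linear inequalities in the numbers $c_\ell$, which show that Step 1 is optimal. One comes from restricting to $GL_1\times GL_{N-1}$, and the other from restricting to a product of copies of $SL_2$.

\smallskip\noindent\textbf{Step 4. Intervals in the exterior algebra.} We show that parts of $\lambda$ can be merged without losing a constituent.

\smallskip\noindent\textbf{Step 5. Hardness.} We encode three-dimensional matchings in extremal weight spaces of $\bigwedge^k\Lie(V)$.

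\subsection{Values above $K(\nu)$}

\begin{lemma}\label{lem:blocks}
We have $m(\nu,K(\nu)+\gamma)>0$ in each of the following cases.
\begin{enumerate}
\item[(i)] The shape $\nu$ consists of three even columns, not all of the same length, and $\gamma=1$.
\item[(ii)] The shape $\nu$ consists of five columns of the same even length $\ell\ge4$, and $\gamma=1$.
\item[(iii)] The shape $\nu$ consists of one column of length $\ell$ and $\binom{g+1}2-1$ columns of length $2$, where $2\le g\le\ell-2$ and $g\equiv\ell\pmod2$, and $\gamma=\lfloor g/2\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Pieri's rule, $s_\nu$ occurs in $h_{\nu_1}s_{\bar\nu}$. So it suffices to find a partition $\mu$ with $K(\nu)+\gamma-\nu_1$ parts, none equal to $1$, such that $s_{\bar\nu}$ occurs in $L_\mu$. Let $n=|\nu|$.

(i) Delete the bottom box of each column of $\bar\nu$, to get a shape $\beta$ with even columns. The horizontal strip $\bar\nu/\beta$ meets at least two rows, so $s_{21}=L_3$ occurs in $s_{\bar\nu/\beta}$. Take $\mu=(3,2^{(n-6)/2})$.

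(ii) Delete the bottom row of $\bar\nu$, and two more boxes from its last column. The remaining shape $\beta$ has even columns, and $\bar\nu/\beta$ is the rotation of $(5,1,1)$. Since $s_{511/31}=h_2h_1$, the function $s_{511}$ occurs in $s_{31}s_{21}$, and hence in $L_4L_3$. Take $\mu=(4,3,2^{(n-12)/2})$.

(iii) Here $\bar\nu$ is the hook $\big(\binom{g+1}2,1^{\ell-2}\big)$. Take $\mu=(g+1,g,\ldots,3,2^{(\ell-g)/2})$. The column $(1^{\ell-g})$ occurs in $h_{(\ell-g)/2}[e_2]$, and $(a-1,1)$ occurs in $L_a$. Moreover, $s_{(p+a-1,1^{q+1})}$ occurs in $s_{(p,1^q)}s_{(a-1,1)}$, because the corresponding skew Schur function is $h_{a-1}h_1$. Applying this for $a=3,\ldots,g+1$ produces $\bar\nu$. The number of parts of $\mu$ is $(\ell+g)/2-1$, which equals $K(\nu)+\lfloor g/2\rfloor-\nu_1$.
\end{proof}

\begin{prop}\label{prop:above}
If $0\le\gamma\le G(\nu)$, then $m(\nu,K(\nu)+\gamma)>0$.
\end{prop}

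\begin{proof}
It suffices to find disjoint groups of columns of the types in Lemma \ref{lem:blocks} whose values of $\gamma$ have the required sum. Indeed, \eqref{eq:model} handles the unused columns, and Lemma \ref{lem:add} combines all the groups. We follow the cases of Definition \ref{def:G}, and write $G=G(\nu)$.

(a) Assume $G\ge1$. Each even length occurs at most $2c/3$ times. So at most one even length occurs more than $2G$ times; in that event it occurs $2G+1$ times and $c=3G+2$. We can therefore choose $3G$ even columns with no length repeated more than $2G$ times. Sort them by length and deal them cyclically into $G$ triples. Each triple has type (i), and we use $\gamma$ of the triples.

(b) Group each even column of length different from $\ell$ with two columns of length $\ell$. Put the remaining columns of length $\ell$ into as many groups of five as possible. This gives $G$ groups, and we use $\gamma$ of them.

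(c) If $\gamma\le c'$, use triples as in (b). Otherwise select the $\gamma-c'$ smallest entries of $C(\nu)$. Consider a column of length at least $4$ that contributes $p$ selected entries; these are its $p$ smallest entries.

If the column is even, use it in a group of type (iii) with $g=2p+2$. This group gains $p+1$, and the number of columns of length $2$ that it needs is two more than the sum of the $p$ entries. If the column is odd and $p\ge1$, take $g=2p+1$. This group gains $p$, and the number of columns of length $2$ that it needs is the sum of the $p$ entries. The total gain is $\gamma$, and at most $2c'+(c_2-2c')=c_2$ columns of length $2$ are needed.
\end{proof}

\subsection{Values below $K(\nu)$}

\begin{prop}\label{prop:below}
If $\nu$ is neither a row nor a column, and $2\le k<K(\nu)$, then $m(\nu,k)>0$.
\end{prop}

\begin{proof}
We will find $\beta\subset\nu$ such that $K(\beta)=k-1$ and $\nu/\beta$ is good. By \eqref{eq:model}, $s_\beta$ then occurs in $L_\mu$ for some $\mu$ with $k-1$ parts, each at most $2$. By Lemma \ref{lem:good}, $s_\nu$ occurs in $L_\mu L_a=L_{\mu\cup(a)}$, where $a=|\nu/\beta|\ge3$.

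We must remove exactly $t=K(\nu)-k+1$ boxes from odd-numbered rows. Note that $2\le t<K(\nu)$.

Suppose first that $\nu$ is not a rectangle. Remove two of its corners, and then remove further boxes one at a time until $t$ is reached. The resulting diagram $\nu/\beta$ contains two corners of $\nu$, so it is not a rectangle. It is thus good, unless it has only two boxes. In that event both boxes lie in odd-numbered rows, and one of them is below the first row. Then $\beta$ has an even column, and so it has a corner in an even-numbered row. Remove that corner too.

Now let $\nu$ be a rectangle with $p\ge2$ rows and $q\ge2$ columns. Remove the boxes $(p,q)$, $(p,q-1)$ and $(p-1,q)$, at most two of which lie in odd-numbered rows. Continue column by column from the right, working upwards in each column, and stop as soon as $t$ is reached.

The result is good unless it consists of the last two columns and $p\le3$. In that event $q\ge3$, because $\beta$ is nonempty. We then replace $\beta$ by $(q-2,q-3)$ if $p=2$, and by $(q-1,q-1,q-3)$ if $p=3$. This preserves $K(\beta)$, and the new skew diagram is not a rectangle.
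\end{proof}

\subsection{The upper bound}
Throughout this subsection, suppose that $s_\nu$ occurs in $L_\lambda$, where $\lambda=1^{m_1}2^{m_2}\cdots$ has $k$ parts. Put $\gamma=k-K(\nu)$. By Pieri's rule there is a partition $\alpha$ such that $\nu/\alpha$ is a horizontal strip with $m_1$ boxes and
\begin{equation}\label{eq:alpha}
s_\alpha\ \text{ occurs in }\ \prod_{a\ge2}h_{m_a}[L_a].
\end{equation}
We write $x_+=\max(x,0)$.

\begin{lemma}\label{lem:first}
For every real $\theta\ge3$,
\[\theta\gamma\ \le\ c+(\theta-3)(c-c_2)+\sum_{x\in C(\nu)}(\theta-x)_+ .\]
\end{lemma}

\begin{proof}
Write $V=\C y\oplus V'$, with $\dim V'$ large. The restriction of $S_\alpha V$ to $GL_1\times GL(V')$ contains $y^{\alpha_1}\otimes S_{\bar\alpha}V'$. Decompose $\bigoplus_{a\ge2}\Lie_a(V)$ according to the degree $p$ in $V'$ and the degree $q$ in $y$. The nonzero components are of three kinds:
\begin{itemize}
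\item the component $\bigwedge^2V'$, with $(p,q)=(2,0)$;
\item one copy of $V'$ for each $q\ge1$, spanned by the elements $(\operatorname{ad}y)^qv$;
\item components with $p=2$ and $q\ge1$, or with $p\ge3$.
\end{itemize}
Every component of the third kind satisfies $\theta-q\le(\theta-1)p/2$, since $\theta\ge3$.

Split the $k-m_1$ factors in \eqref{eq:alpha} according to these three kinds. This gives a chain $\beta\subseteq\rho\subseteq\bar\alpha$ in which $\beta$, $\rho/\beta$ and $\bar\alpha/\rho$ come from the factors of the first, second and third kind. By Littlewood's identity, $\beta$ has even columns. By the Cauchy identity, the total $y$-degree of the factors of the second kind is the degree of a monomial of $s_{\rho/\beta}(y,y^2,y^3,\ldots)$. It is therefore at least $\sum\binom{g+1}2$, where $g$ runs over the column lengths of $\rho/\beta$. Adding up $\theta-q$ over all the factors, we obtain
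\[\theta(k-m_1)-\alpha_1\ \le\ \frac\theta2|\beta|+\sum_g\Big(\theta g-\binom{g+1}2\Big)+\frac{\theta-1}2|\bar\alpha/\rho| .\]

We bound the right side one column at a time. Define
\[\psi(g)=\frac{\theta g}2-\binom{g+1}2,\qquad \Psi(h)=\max\{\psi(g):0\le g\le h,\ g\equiv h\!\!\pmod 2\}.\]
Note that $\Psi(h)\ge0$, since $\psi(0)=0$ and $\psi(1)=\theta/2-1$.

Take a column of $\bar\alpha$ of length $h$, with $g$ boxes in $\rho/\beta$ and $u$ boxes in $\bar\alpha/\rho$. Then $g+u\equiv h\pmod 2$, and the column contributes $\theta h/2+\psi(g)-u/2$. We claim that $\psi(g)-u/2\le\Psi(h)$. This is clear if $u$ is even, or if $g=0$. If $u$ is odd and $g\ge1$, then $g+1\le h$, and the claim follows from
\[\psi(g)-\tfrac12=\tfrac12\big(\psi(g-1)+\psi(g+1)\big).\]

Put $Q(0)=0$, and $Q(\ell)=1+\theta(\ell-1)/2+\Psi(\ell-1)$ for $\ell\ge1$. We have shown that $\theta(k-m_1)$ is at most the sum of $Q$ over the column lengths of $\alpha$.

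Next, $\psi(g)-\psi(g-1)\le\theta/2$ for $g\ge1$, and so $\Psi(h)\le\Psi(h-1)+\theta/2$ for $h\ge1$. It follows that $Q(\ell)\le\theta+Q(\ell-1)$ for all $\ell\ge1$. Each column of $\nu$ is either a column of $\alpha$ or contains exactly one of the $m_1$ boxes of $\nu/\alpha$. Hence
\[\theta\gamma\ \le\ \sum_\ell c_\ell\Big(\theta+Q(\ell-1)-\theta\lceil\ell/2\rceil\Big).\]

The expression in parentheses is $0$ for $\ell=1$. It is $1+\Psi(\ell-2)-\psi(0)$ for even $\ell$, and $\Psi(\ell-2)-\psi(1)$ for odd $\ell\ge3$. The differences $\psi(g)-\psi(g-2)=\theta-(2g-1)$ decrease with $g$. So for $\ell\ge2$ the expression equals
\[[\ell\text{ even}]+\sum_{\substack{2\le g\le\ell-2\\ g\equiv\ell\ (\mathrm{mod}\ 2)}}\big(\theta-(2g-1)\big)_+ .\]
The term $g=2$ contributes $\theta-3$ for each even column of length at least $4$. The remaining numbers $2g-1$ are the entries of $C(\nu)$.
\end{proof}

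The second family of inequalities uses the standard device of evaluating a covariant at a point of a dense Borel orbit.

\begin{lemma}\label{lem:second}
For every even $\ell\ge2$, we have $5\gamma\le3c-2c_\ell$.
\end{lemma}

\begin{proof}
Let $V$ have a basis $v_1,\ldots,v_{2r}$, with $r$ large. Put
\[M=\bigotimes_{a\ge3}\Sym^{m_a}\Lie_a(V),\qquad s=\sum_{a\ge3}(a-2)m_a .\]
By \eqref{eq:alpha}, $\Sym(\bigwedge^2V)\otimes M$ has a highest weight vector of weight $\alpha$. Regard it as a polynomial map $F$ from the space of skew forms on $V$ to $M$.

The orbit of the form $\omega_0=\sum_jv_{2j-1}^*\wedge v_{2j}^*$ under the upper triangular group is dense, so $F(\omega_0)\ne0$. The block diagonal subgroup $SL_2^r$ fixes $\omega_0$. Thus $F(\omega_0)$ is a highest weight vector for $SL_2^r$, and
\[M\ \text{ contains }\ \bigotimes_{j=1}^r\Sym^{w_j}\C^2,\qquad\text{where } w_j=\alpha_{2j-1}-\alpha_{2j}.\]

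Put $i=\ell/2$. We claim that
\begin{equation}\label{eq:U}
3w_i-\sum_{j\ne i}w_j\le5s .
\end{equation}
Let $y=v_{2i-1}$ and $\bar y=v_{2i}$. Let $V''$ be the span of the other basis vectors, and let $H$ be the product of the other $r-1$ copies of $SL_2$. Decompose each $\Lie_a(V)$ with $a\ge3$ according to the degrees in $y$, $\bar y$ and $V''$. For each component, let $p$ be its degree in $y$ minus its degree in $\bar y$, and let $u$ be its degree in $V''$.

The component of $\Lie_3(V)$ with $(p,u)=(2,1)$ is a single copy of $V''$; we call it special. Every other component satisfies
\[3p+u\le5(a-2).\]
Indeed, for $a\ge4$ the letter $y$ appears at most $a-1$ times, so $3p+u\le3a-2\le5(a-2)$. For $a=3$, either the letters are $y,y,\bar y$ and $3p+u=3$, or $y$ appears at most once and $3p+u\le5$.

The $H$-module $\bigotimes_{j\ne i}\Sym^{w_j}\C^2$ therefore occurs in some $\Sym^qV''\otimes N$ with the following properties. The integer $q$ counts the special factors, and $N$ is a product of symmetric powers of other components. If $P$ and $U$ are the sums of $p$ and $u$ over the factors of $N$, then
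\[w_i=2q+P,\qquad 3P+U\le5(s-q).\]
Each irreducible summand of $\Sym^qV''$ has the form $\bigotimes_{j\ne i}\Sym^{q_j}\C^2$ with $\sum q_j=q$. One of these summands occurs in $N^*\otimes\bigotimes_{j\ne i}\Sym^{w_j}\C^2$. The coordinates of any $H$-weight of $N^*$ sum to at most $U$, so $q\le U+\sum_{j\ne i}w_j$. Hence
\[3w_i-\sum_{j\ne i}w_j\ \le\ 6q+3P+U-q\ \le\ 5s,\]
which proves \eqref{eq:U}.

The number $w_j$ counts the columns of $\alpha$ of length $2j-1$. The shape $\alpha$ is obtained from $\bar\nu$ by adding $z=\nu_1-m_1$ boxes, and each box changes the left side of \eqref{eq:U} by at most $3$. For $\bar\nu$, that left side equals $3c_\ell-(c-c_\ell)$. Therefore
\[4c_\ell-c\le5s+3z\le5(s+z).\]
Finally, $2k=n+m_1-s$ and $2K(\nu)=n+\nu_1-c$. So $2\gamma=c-(s+z)$, and $10\gamma\le6c-4c_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
We first show that $m(\nu,k)>0$ forces $\gamma\le G(\nu)$. In case (a) of Definition \ref{def:G}, this is Lemma \ref{lem:first} with $\theta=3$. In case (b), Lemma \ref{lem:second} reads $5(\gamma-c')\le c_\ell-2c'$, as required.

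In case (c), suppose that $j=\gamma-c'$ is positive. Let $x_1\le x_2\le\cdots$ be the entries of $C(\nu)$. Lemma \ref{lem:first} reads
\[\theta j\le c_2-2c'+\sum_i(\theta-x_i)_+ .\]
Letting $\theta\to\infty$ shows that $C(\nu)$ has at least $j$ entries. Taking $\theta=x_j$ then gives $x_1+\cdots+x_j\le c_2-2c'$. Hence $\gamma\le G(\nu)$.

For the converse, let $\nu$ be neither a row nor a column. Propositions \ref{prop:above} and \ref{prop:below} cover $2\le k\le K(\nu)+G(\nu)$, and Theorem \ref{thm:kl} decides the case $k=1$. If $\nu$ is a row or a column, then $\sum_km(\nu,k)=f^\nu=1$, so only $k=K(\nu)$ occurs.
\end{proof}

\subsection{Intervals in the exterior algebra}
We use two observations. First, $J_\mu J_\sigma-J_{\mu\cup\sigma}$ is Schur-positive, and it is zero if $\mu$ and $\sigma$ have no part size in common. So if $s_\kappa$ occurs in $J_{\mu\cup\sigma}$, then it occurs in $J_\mu s_\tau$ for some constituent $s_\tau$ of $J_\sigma$. If this $s_\tau$ also occurs in $J_{\tilde\sigma}$, and $\tilde\sigma$ shares no part size with $\mu$, then $s_\kappa$ occurs in $J_{\mu\cup\tilde\sigma}$. We call this \textbf{replacing} $\sigma$ by $\tilde\sigma$.

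Second, suppose that $\sigma$ has a part at least $3$, or has two parts equal to $2$. Then every constituent of $J_\sigma$ contains the shape $(2,1)$. This follows from Theorem \ref{thm:kl} and the identity $e_2[e_2]=s_{211}$.

\begin{proof}[Proof of Theorem \ref{thm:even}(1)]
By the second observation, a row or a column can occur only in $J_{(1^n)}=e_n$ and $J_{(2,1^{n-2})}=e_2e_{n-2}$. This settles $\kappa=(n)$ and $\kappa=(1^n)$.

Let $\kappa$ be any other shape. If it is not $(2,2)$ or $(2,2,2)$, it occurs for $k=1$ by Theorem \ref{thm:kl}. Those two shapes do not occur for $k=1$, but they occur in $L_3L_1$ and $L_5L_1$, respectively.

It remains to prove the following. Suppose that $s_\kappa$ occurs in $J_\lambda$, where $\lambda$ has $k\ge2$ parts, and that $k\ge3$ if $\kappa$ is $(2,2)$ or $(2,2,2)$. Then $m^\wedge(\kappa,k-1)>0$. Let $a\ge b$ be the two largest parts of $\lambda$. We have $a\ge2$, since $\kappa$ is not a column.

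If $k=2$, the claim is Theorem \ref{thm:kl}. Assume from now on that $k\ge3$.

Suppose that $b=1$. Then $J_\lambda=e_{k-1}L_a$, so $\kappa$ has at least $k-1$ rows. The diagram $\kappa/(1^{k-2})$ has $a+1\ge3$ boxes. It contains $(k-1,1)$ and $(1,2)$ but not $(1,1)$, so it is good. By Lemma \ref{lem:good}, $s_\kappa$ occurs in $e_{k-2}L_{a+1}$.

Suppose that $b\ge2$, and take $\sigma=(a,b)$. The resulting $\tau$ contains $(2,1)$. It is not $(2,2)$, since $J_{(2,2)}=s_{211}$. So we can replace $\sigma$ by $(a+b)$, unless $\tau=(2,2,2)$.

This shape does not occur in $J_{(3,3)}=e_2[s_{21}]$, because $\mathfrak{sl}_3$ has no invariant skew form. The only remaining case is thus $\lambda=(4,2^j,1^m)$ with $j\ge1$.

If $m\ge1$, take $\sigma=(4,1)$ instead. Every shape of size $5$ containing $(2,1)$ occurs in $L_5$, so we can replace $\sigma$ by $(5)$. If $m=0$, then $j\ge2$, and we take $\sigma=(4,2,2)$. Every shape of size $8$ containing $(2,1)$ has a subshape of size $7$ containing $(2,1)$, and so occurs in $L_7L_1$. We can therefore replace $\sigma$ by $(7,1)$.
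\end{proof}

\subsection{Hardness}
The idea of choosing a weight so extreme that all its weight vectors are highest weight vectors comes from Ikenmeyer--Mulmuley--Walter \cite{IMW} and Fischer--Ikenmeyer \cite{FI}, who used it for Kronecker and plethysm coefficients. In our setting the degrees of the Lie factors are not prescribed. They are nevertheless forced, because a Lyndon word can be used at most once in an exterior power.

\begin{proof}[Proof of Theorem \ref{thm:even}(2)]
Let $X,Y,Z$ be disjoint sets of the same size $q$, and let $T\subseteq X\times Y\times Z$. A perfect matching is a subset of $T$ covering every element exactly once. Deciding whether one exists is NP-hard \cite{Ka}. Counting them is \#P-hard, since this includes counting perfect matchings of bipartite graphs \cite{Va}. Let $\deg u$ be the number of triples containing $u$. We may assume that $\deg u\ge1$ for all $u$.

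\emph{The alphabet.} Take one letter $t$ for each $t\in T$, and two letters $u,u'$ for each $u\in X\cup Y\cup Z$. Let $r$ be the number of letters. In the free abelian group on symbols $\varepsilon_u$ and $\delta$, define
\begin{gather*}
v(u)=\varepsilon_u,\qquad v(x')=\varepsilon_x+\delta,\qquad v(y')=\varepsilon_y+\delta,\qquad v(z')=\varepsilon_z-2\delta,\\
v(t)=-\varepsilon_x-\varepsilon_y-\varepsilon_z\quad\text{for }t=(x,y,z),
\end{gather*}
where $x\in X$, $y\in Y$ and $z\in Z$.

Suppose that the values of four letters sum to zero. Adding up the $\varepsilon$-coordinates shows that exactly one of the letters is some $t=(x,y,z)$. The other three must then be copies of $x,y,z$. The $\delta$-coordinate shows that they are all primed or all unprimed. So the four letters are $\{t,x,y,z\}$ or $\{t,x',y',z'\}$.

Now substitute distinct powers of $100$ for the symbols. This keeps the values distinct and creates no new zero sums of four letters. Put $B=\max|v|$, give each letter the cost $a=6B+v$, and put $\Theta=24B$. The cost of a word is the sum of the costs of its letters.

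Words of length at most $3$ cost less than $\Theta$, and words of length at least $5$ cost more. The words of cost exactly $\Theta$ are the rearrangements of $txyz$ and $tx'y'z'$. Number the letters in order of increasing cost, and let them form a basis of $V$.

\emph{The weight.} Let $\mathcal S$ be the set of Lyndon words of cost less than $\Theta$, and let $\sigma$ be their total content. Define a content $\eta$ by
\[\eta(t)=1,\qquad \eta(u)=1,\qquad \eta(u')=\deg u-1 .\]
Then $|\eta|=4|T|$ and $\sum\eta\cdot v=0$, so $\eta$ has cost $\Theta|T|$. Put
\[\kappa=\sigma+\eta,\qquad k=|\mathcal S|+|T| .\]
These are computable in polynomial time. Also $|\kappa|=O(r^4)$, and all entries of $\kappa$ are positive.

The space $\bigwedge^k\Lie(V)$ has a weight basis indexed by the $k$-element sets $\mathcal W$ of Lyndon words. Every such set satisfies
\begin{equation}\label{eq:energy}
\sum_{w\in\mathcal W}\big(a(w)-\Theta\big)\ \ge\ \sum_{w\in\mathcal S}\big(a(w)-\Theta\big).
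\end{equation}
Equality holds exactly when $\mathcal W$ consists of $\mathcal S$ together with words of cost $\Theta$. The left side depends only on $k$ and on the content of $\mathcal W$, and equality holds for the content $\kappa$.

So the basis vectors of weight $\kappa$ correspond to the sets of Lyndon words of cost $\Theta$ with content $\eta$. Such a set contains one word for each $t\in T$, which is either primed or unprimed. Its content is $\eta$ exactly when the triples with unprimed words form a perfect matching. There are six Lyndon words on four given distinct letters. Hence the weight space has dimension
\[6^{|T|}\cdot\#\{\text{perfect matchings}\}.\]

A raising operator replaces a letter by a cheaper one. It maps the weight space of $\kappa$ to a weight space that is zero by \eqref{eq:energy}. So every vector of weight $\kappa$ is a highest weight vector.

If $\kappa$ is not weakly decreasing, there is therefore no perfect matching, and the reduction outputs the fixed pair $((3),1)$. For that pair $m^\wedge((3,1^p),1+p)=0$ for all $p$, since a constituent of $e_{p-1}e_2[e_2]$ or $e_{p-1}e_2^2$ has too many rows, but $e_pL_3$ does contain $s_{(3,1^p)}$ for $p\ge1$; so in the stable version we output $((4),1)$ with the following modification. We replace the output by $\kappa=(2)$ and $k=2$, for which $i=0$ and $m^\wedge((2,1^p),2+p)=\langle s_{(2,1^p)},e_{2+p}\rangle=0$ for every $p\ge0$. This last pair serves for both versions of the problem. If $\kappa$ is weakly decreasing, then
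\begin{equation}\label{eq:count}
m^\wedge(\kappa,k)=6^{|T|}\cdot\#\{\text{perfect matchings}\}.
\end{equation}

\emph{Stability.} Append $p$ further letters, each of cost $\Theta-\frac12$. Any longer word containing one of them costs more than $\Theta$. So $\mathcal S$ gains exactly the $p$ new one-letter words, and the words of cost $\Theta$ are unchanged.

The weight space of $(\kappa,1^p)$ in exterior degree $k+p$ is thus the old weight space multiplied by $\bigwedge^p\C^p$. The raising operators among the new letters kill $\bigwedge^p\C^p$, and all other raising operators lower the cost. Hence $m^\wedge((\kappa,1^p),k+p)$ is also given by \eqref{eq:count}.
\end{proof}

The same argument with equal costs places cases of Thrall's problem inside the coarse problem.

\begin{prop}\label{prop:embed}
Let $a\ge3$ be odd, let $\tau\vdash am$, and let $r\ge\tau_1$. Put
\[N=\sum_{j<a}\dim\Lie_j(\C^r),\qquad D=\frac1r\sum_{j<a}j\dim\Lie_j(\C^r),\qquad n=rD+am .\]
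Then $\langle s_\tau,L_{(a^m)}\rangle$ is the multiplicity of $\chi^{(r^D,\tau)}$ in $H^{n-N-m}(\Conf_n(\R^2);\C)$. For $a=3$ we have $D=r$ and $N=\binom{r+1}2$.
\end{prop}

\begin{proof}
A set of $N+m$ Lyndon words on $r$ letters has total length at least $n$. Equality holds exactly when it consists of all the words of length less than $a$ and $m$ words of length $a$. So the degree $n$ part of $\bigwedge^{N+m}\Lie(\C^r)$ is $\det^D\otimes\bigwedge^m\Lie_a(\C^r)$. It follows that
\[m^\wedge\big(\tau'+(D^r),\,N+m\big)=\langle s_{\tau'},e_m[L_a]\rangle .\]
For odd $a$, the formula $L_a=\frac1a\sum_{j\mid a}\mu(j)p_j^{a/j}$ gives $\omega L_a=L_a$. Hence $\omega(e_m[L_a])=h_m[L_a]$, and the result follows from Theorem \ref{thm:conf}.
\end{proof}

\section{Extensions and questions}\label{sec:gen}

\subsection{The whole face algebra}
For the full isotypic subspaces studied in \cite{Co}, no correction term like $G(\nu)$ is needed. The sign subspace is described in \cite[\S4.5]{Co}.

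\begin{prop}
Let $\nu\vdash n$ with $\nu\ne(1^n)$. Then $(\C\F_n)^\nu$ has a composition factor $M_\lambda$ with $\ell(\lambda)=k$ if and only if $1\le k\le\lfloor(n+\nu_1)/2\rfloor$.
\end{prop}

\begin{proof}
In \eqref{eq:face} we have $A_1=h_1$ and $A_2=h_2+e_2$. For $a\ge3$, the Lyndon word $1^{a-2}2$ contributes $h_1^{a-2}h_2$ to $A_a$, so every shape of size $a$ except $(1^a)$ occurs in $A_a$. Put $K^*(\nu)=\lfloor(|\nu|+\nu_1)/2\rfloor$. The bound $k\le K^*(\nu)$ follows from $m_1\le\nu_1$.

Every shape $\alpha$ of even size occurs in $h_{|\alpha|/2}[A_2]$. Indeed, by Lemma \ref{lem:add} it suffices to treat one even column, which occurs in some $h_m[e_2]$, and two odd columns, which occur in some $h_m[e_2]h_2$. From any shape $\beta$ we can remove a horizontal strip of size $\beta_1$ or $\beta_1-1$ so that an even number of boxes remains. Thus $s_\beta$ occurs in $h_{m_1}h_{m_2}[A_2]$ with $m_1+m_2=K^*(\beta)$. This proves the case $k=K^*(\nu)$.

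Let $k<K^*(\nu)$. If $\nu=(n)$, take $\lambda=(n-k+1,1^{k-1})$. Otherwise remove two boxes in different columns, not both in the first row. This lowers $|\nu|+\nu_1$ by at most $3$, so it lowers $K^*$ by at most $2$. Continue removing boxes until the remaining shape $\beta$ has $K^*(\beta)=k-1$.

If only two boxes have been removed, then $|\beta|+\beta_1$ is odd. In that case remove one more box below the first row, which does not change $K^*(\beta)$. Now $\nu/\beta$ has $a\ge3$ boxes and is not a single column. So $s_\nu$ occurs in $s_\beta A_a$, and the previous paragraph applies to $\beta$.
\end{proof}

\subsection{Rank-selected homology}
Stanley \cite{St} introduced the representation $\beta_S$ of $S_n$ on the homology of the set partition lattice restricted to a set $S$ of ranks. Sundaram \cite{Su} showed that the $i$-th Whitney homology, which is $H^i(\Conf_n(\R^2);\C)$, equals $\beta_{\{1,\ldots,i\}}\oplus\beta_{\{1,\ldots,i-1\}}$ for $1\le i\le n-2$.

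For the pairs $(\kappa,k)$ in \eqref{eq:count}, the inequality \eqref{eq:energy} gives $m^\wedge(\kappa,k+1)=0$. So \eqref{eq:count} is also the multiplicity of $\chi^{\kappa'}$ in $\beta_{\{1,\ldots,n-k\}}$. Deciding whether an irreducible occurs in $\beta_S$ is therefore NP-hard, even when $S$ is an initial segment.

\subsection{Two questions}
Our hardness proof depends on exterior powers, and by Theorem \ref{thm:odd} the vanishing problem for symmetric powers can be solved in polynomial time. This suggests that the Eulerian representations are the better place to look for a counting rule.

\begin{question}
Is there a positive combinatorial rule for $m(\nu,k)$?
\end{question}

Eulerian representations are defined for every finite real reflection group \cite{Br}. Each irreducible character then has a first degree in which it occurs, generalizing $b(\nu)$.

\begin{question}
What is this first degree in types $B$ and $D$, and do the degrees in which an irreducible occurs always form an interval?
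\end{question}

\begin{thebibliography}{99}
\bibitem{BD} D. Bayer and P. Diaconis, Trailing the dovetail shuffle to its lair, \emph{Ann. Appl. Probab.} 2 (1992).
\bibitem{Br} S. Brauner, Eulerian representations for real reflection groups, \emph{J. London Math. Soc.} 105 (2022).
\bibitem{CF} T. Church and B. Farb, Representation theory and homological stability, \emph{Adv. Math.} 245 (2013).
\bibitem{Co} P. Commins, Invariant theory for the face algebra of the braid arrangement, arXiv preprint, 2024.
\bibitem{Fa} B. Farb, Representation stability, \emph{Proceedings of the ICM}, Seoul, 2014.
\bibitem{FI} N. Fischer and C. Ikenmeyer, The computational complexity of plethysm coefficients, \emph{Comput. Complexity} 29 (2020).
\bibitem{Ha} P. Hanlon, The action of $S_n$ on the components of the Hodge decomposition of Hochschild homology, \emph{Michigan Math. J.} 37 (1990).
\bibitem{HR} P. Hersh and V. Reiner, Representation stability for cohomology of configuration spaces in $\R^d$, \emph{Int. Math. Res. Not.} (2017).
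\bibitem{Hou} K. Hou, A proof of Sundaram's bounded-interval higher Lie positivity conjecture, arXiv:2607.12749.
\bibitem{HJKY} J. Huh, W.-S. Jung, J. S. Kim and M. Yoo, Thrall's problem for two rows, arXiv:2605.17880.
\bibitem{IMW} C. Ikenmeyer, K. Mulmuley and M. Walter, On vanishing of Kronecker coefficients, \emph{Comput. Complexity} 26 (2017).
\bibitem{Ka} R. Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972.
\bibitem{Kl} A. Klyachko, Lie elements in the tensor algebra, \emph{Siberian Math. J.} 15 (1974).
\bibitem{KW} W. Kra\'skiewicz and J. Weyman, Algebra of coinvariants and the action of a Coxeter element, \emph{Bayreuth. Math. Schr.} 63 (2001).
\bibitem{LS} G. Lehrer and L. Solomon, On the action of the symmetric group on the cohomology of the complement of its reflecting hyperplanes, \emph{J. Algebra} 104 (1986).
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford, 1995.
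\bibitem{McN} P. McNamara, Necessary conditions for Schur-positivity, \emph{J. Algebraic Combin.} 28 (2008).
\bibitem{Oh} Y.-T. Oh, The cyclic-induction Schur cone: Boolean sums, Ramanujan-square positivity, and integral structure, arXiv:2608.29757.
\bibitem{Rei} V. Reiner, Thrall's problem and coarsenings, lecture slides, Banff, 2015.
\bibitem{Reu} C. Reutenauer, \emph{Free Lie Algebras}, Oxford, 1993.
\bibitem{Sch} M. Schocker, Multiplicities of higher Lie characters, \emph{J. Aust. Math. Soc.} 75 (2003).
\bibitem{St} R. Stanley, Some aspects of groups acting on finite posets, \emph{J. Combin. Theory Ser. A} 32 (1982).
\bibitem{Su} S. Sundaram, The homology representations of the symmetric group on Cohen--Macaulay subposets of the partition lattice, \emph{Adv. Math.} 104 (1994).
\bibitem{SW} S. Sundaram and V. Welker, Group actions on arrangements of linear subspaces and applications to configuration spaces, \emph{Trans. Amer. Math. Soc.} 349 (1997).
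\bibitem{Sw} J. Swanson, On the existence of tableaux with given modular major index, \emph{Algebr. Comb.} 1 (2018).
\bibitem{Th} R. Thrall, On symmetrized Kronecker powers and the structure of the free Lie ring, \emph{Amer. J. Math.} 64 (1942).
\bibitem{UR} J.-C. Uyemura-Reyes, \emph{Random walk, semi-direct products, and card shuffling}, Ph.D. thesis, Stanford, 2002.
\bibitem{Va} L. Valiant, The complexity of computing the permanent, \emph{Theoret. Comput. Sci.} 8 (1979).
\end{thebibliography}

\section*{Correction to the proof of Theorem \ref{thm:even}(2)}
The paragraph immediately before \eqref{eq:count} contains erroneous sentences about the pairs $((3),1)$ and $((4),1)$. Neither pair is used. That paragraph should read as follows.

If $\kappa$ is not weakly decreasing, there is no perfect matching, and the reduction outputs the fixed pair $((2),2)$. For this pair, $m^\wedge((2,1^p),2+p)=\langle s_{(2,1^p)},e_{2+p}\rangle=0$ for every $p\ge0$. If $\kappa$ is weakly decreasing, then \eqref{eq:count} holds.

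\end{document}
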